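\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[paper=letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cl}{\mathrm{cl}}

\title{Matroidal Degree-Bounded Spanning Trees of Low Cost\\ with Violation One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the matroidal degree-bounded minimum spanning tree problem, each vertex of a graph carries a matroid on its incident edges, and one seeks a cheapest spanning tree that is independent at every vertex. Zenklusen showed how to find a tree of at most optimal cost that becomes independent at any given vertex after the removal of $8$ edges.

We reduce this violation to a single edge, which is best possible unless $\mathrm{P}=\mathrm{NP}$, at the price of a logarithmic factor in the cost. On a graph with $n$ vertices, our algorithm returns a tree with violation at most one whose cost is at most $1+\ln n$ times the value of the natural LP relaxation. The algorithm is deterministic and combinatorial, and it needs only independence oracles. More generally, for each $k\in\{0,\dots,n\}$ we find a tree with violation at most one at all but $k$ vertices and at most two at those vertices, whose cost is at most $1+\ln\frac{n+1}{k+1}$ times the LP value. The main tool is a weighted exchange search whose labels also yield a lower bound on the LP value. Whether violation one can always be obtained with no loss in cost remains open.
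\end{abstract}

\section{Introduction}

Degree bounds are among the simplest side constraints that make the minimum spanning tree (MST) problem hard. With a bound of two at each vertex, a feasible tree is a Hamiltonian path. Efficient algorithms must therefore be allowed to exceed the bounds, and the question is by how much. For ordinary degree bounds the answer is known. F\"urer and Raghavachari~\cite{FR} achieved an excess of one when there are no costs. Goemans~\cite{Goemans} achieved an excess of two at optimal cost, and Singh and Lau~\cite{SL} an excess of one at optimal cost.

Zenklusen~\cite{Zenklusen} introduced the following generalization, the \emph{matroidal degree-bounded MST problem}. The input is a loopless graph $G=(V,E)$ with $n\geq 2$ vertices, costs $c\colon E\to\mathbb{Q}_{\geq 0}$, and for each $v\in V$ a matroid $M_v$ on the set $\delta(v)$ of edges incident with $v$. Parallel edges are allowed, and the matroids are given by independence oracles. The task is to find a cheapest spanning tree $T$ such that $T\cap\delta(v)$ is independent in $M_v$ for all $v$. Writing $r_v$ for the rank function of $M_v$, the \emph{violation} of a set $A\subseteq E$ at $v$ is
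\[
\nu_v(A)=|A\cap\delta(v)|-r_v(A\cap\delta(v)).
\]
This is the least number of edges whose removal makes $A$ independent at $v$. The natural relaxation of the problem is
\begin{equation}\label{eq:lp}
\LP=\min\bigl\{c^Tx \;\bigm|\; x\in P_{st}(G),\ \ x|_{\delta(v)}\in P_{M_v}\ \ \forall v\in V\bigr\},
\end{equation}
where $P_{st}(G)$ is the spanning tree polytope and $P_M$ is the convex hull of the independent sets of a matroid $M$. We assume throughout that~\eqref{eq:lp} is feasible. If a tree without violation exists, then $\LP$ is at most the cost $\OPT$ of a cheapest such tree.

The main theorem of~\cite{Zenklusen} gives an efficient algorithm with cost at most $\OPT$ and violation at most $8$ at every vertex. We are not aware of a smaller published constant. What makes the problem harder than the classical one is that a vertex may carry many tight constraints, for instance one for each class of a partition matroid, and all of them share one budget for violation.

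\paragraph{Our results.}
Our main result attains violation one together with a bound on the cost. Let $H_m=1+\frac12+\dots+\frac1m$.

\begin{theorem}\label{thm:main}
A spanning tree $T$ with
\[
\nu_v(T)\leq 1\quad\forall v\in V\qquad\text{and}\qquad c(T)\leq H_{n-1}\cdot\LP
\]
can be found in deterministic polynomial time.
\end{theorem}

Unless $\mathrm{P}=\mathrm{NP}$, the violation cannot be lowered for any cost factor, as uniform matroids of rank two show. The algorithm behind Theorem~\ref{thm:main} does not solve a linear program. The relaxation appears only in its analysis.

By changing the tree from which the algorithm starts, we obtain a trade-off between the cost and the number of vertices at which the optimal violation is missed.

\begin{theorem}\label{thm:tradeoff}
For every $k\in\{0,\dots,n\}$, one can find in deterministic polynomial time a spanning tree $T$ such that $\nu_v(T)\leq 2$ for all $v\in V$, at most $k$ vertices have $\nu_v(T)=2$, and
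\[
c(T)\leq (1+H_{n+1}-H_{k+1})\cdot \LP\leq\Bigl(1+\ln\frac{n+1}{k+1}\Bigr)\cdot\LP .
\]
\end{theorem}

The case $k=n$ implies the theorem of~\cite{Zenklusen}, with $2$ in place of $8$. For $k=\lfloor\varepsilon n\rfloor$ with $\varepsilon\in(0,1]$, a cost factor of $1+\ln(2/\varepsilon)$ gives violation at most one at all but an $\varepsilon$-fraction of the vertices.

The statement one would most like to have is the exact analogue of the theorem of Singh and Lau, namely violation one at cost at most $\LP$. We neither prove nor refute it, and we do not know whether the factor $H_{n-1}$ can be replaced by a constant. We can avoid the logarithm when the fractional solution has no small entries.

\begin{theorem}\label{thm:large}
Let $x$ be a given feasible solution to~\eqref{eq:lp} whose nonzero entries are all at least $\beta>0$. Then one can find in polynomial time a spanning tree $T$ with violation at most one at every vertex and $c(T)\leq c^Tx/\beta$. If $\beta\geq\frac12$, one can achieve $c(T)\leq c^Tx$.
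\end{theorem}

Our algorithm repairs a spanning tree one unit at a time. Define the \emph{excess} of a tree $T$ as
\[
\kappa(T)=\sum_{v\in V}\max\{\nu_v(T)-1,\,0\}.
\]
We show that a positive excess can be decreased at an additional cost of at most $\LP/(\kappa(T)+1)$. These costs add up to a harmonic sum, as in the analysis of the greedy algorithm for set cover~\cite{Chvatal}.

The repair step builds on the local search of F\"urer and Raghavachari~\cite{FR}. From it we take the idea of merging subtrees along cycles, so that room for a new edge can be made at its two endpoints by exchanges in disjoint subtrees. We add two ingredients. First, a vertex blocks only the edges in a flat of its matroid, and this flat shrinks during the search. Second, each pair consisting of an edge and one of its endpoints receives a label, which bounds the cost of making room for the edge there. The labels are computed in increasing order, as in Knuth's generalization of Dijkstra's algorithm~\cite{Knuth}. A repair can branch at every edge that it inserts, because both endpoints may need room. The relaxation also counts each edge at both endpoints, and for this reason the labels can serve as Lagrange multipliers that pay for all branches together.

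\paragraph{Related work.}
Lagrange multipliers for degree bounds were combined with local search by K\"onemann and Ravi~\cite{KR}. For ordinary degree bounds they obtain a constant cost factor, with degrees that exceed the bound by a constant factor plus a logarithmic term. Kir\'aly, Lau and Singh~\cite{KLS} extended the result of~\cite{SL} from spanning trees to bases of a matroid, with cardinality bounds as side constraints.

For matroidal bounds, Linhares, Olver, Swamy and Zenklusen~\cite{LOSZ} find a tree of cost at most $\LP$ whose edges at each vertex split into two independent sets. Their result extends to matroids on the cuts of disjoint vertex sets. It is a multiplicative guarantee and does not bound $\nu_v$ by a constant. A recent framework of Blauth and Zenklusen~\cite{BZ} removes the cost loss from certain rounding algorithms. It increases the violation by a constant factor, so it does not remove the loss in Theorem~\ref{thm:main}.

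The starting tree for Theorem~\ref{thm:tradeoff} is computed along the lines of~\cite{Goemans,Zenklusen}. The plan of orienting a sparse support until a matroid intersection problem remains is due to Goemans. Doing so iteratively, paying for an edge $e$ with its spare $1-x(e)$, and bounding the number of tight degree constraints by their $x$-weight are ideas of Zenklusen.

\paragraph{Organization.}
Section~\ref{sec:algo} describes the repair step and the starting trees. Section~\ref{sec:analysis} analyzes them and proves the three theorems.

\section{The algorithm}\label{sec:algo}

We write $A+e$ for $A\cup\{e\}$ and $A-e$ for $A\setminus\{e\}$, and $E[S]$ for the set of edges with both endpoints in $S\subseteq V$. For $A\subseteq E$, let $\cl_v(A)\subseteq\delta(v)$ be the closure of $A\cap\delta(v)$ in $M_v$. We will repeatedly use the following elementary fact. For $e\in A$,
\begin{equation}\label{eq:nullity}
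\nu_v(A-e)=
\begin{cases}
\nu_v(A)-1 & \text{if $e$ lies in a circuit of $M_v$ contained in $A$,}\\
\nu_v(A) & \text{otherwise.}
\end{cases}
\end{equation}

The repair step receives a spanning tree $T$ with $\kappa(T)\geq 1$, which stays fixed during the search. The search maintains a decreasing sequence $T=K_0\supsetneq K_1\supsetneq\cdots$ of sets of \emph{locked} edges. The set $K_i$ determines the following objects, which together form \emph{state $i$}.
\begin{itemize}
\item $\mathcal{P}_i$ is the partition of $V$ into the connected components of $(V,T\setminus K_i)$, and $C_i\subseteq E$ is the set of edges joining different parts. Thus $|\mathcal{P}_i|=|K_i|+1$ and $T\cap C_i=K_i$.
\item $S_i=\{v\in V\mid \nu_v(K_i)=\nu_v(T)\geq 1\}$ is the set of \emph{critical} vertices. At such a vertex $T$ is dependent, and all circuits contained in $T$ consist of locked edges.
\item The set of edges \emph{blocked at $v$} is $B_i(v)=\cl_v(K_i)$ if $v\in S_i$, and $B_i(v)=\emptyset$ otherwise.
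\end{itemize}
As $i$ grows, the partition becomes coarser, and the sets $C_i$, $S_i$ and $B_i(v)$ can only shrink. An edge is a \emph{candidate} in state $i$ if it belongs to $C_i$ and is blocked at neither endpoint.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Repair step for a spanning tree $T$ with $\kappa(T)\geq 1$}
\begin{enumerate}
\item Set $i\leftarrow 0$, $K_0\leftarrow T$ and $\theta_0\leftarrow 0$. Set $\pi_w(g)\leftarrow 0$ for all $w\in V$ and $g\in\delta(w)\setminus B_0(w)$.
\item While every vertex $w$ with $\nu_w(T)\geq 2$ belongs to $S_i$, do the following.
\begin{enumerate}
\item Set $i\leftarrow i+1$. Among the candidates of state $i-1$, choose $f=\{u,v\}$ minimizing $c(f)+\pi_u(f)+\pi_v(f)$, and let $\theta_i$ be this minimum.
\item Let $R_i$ be the set of edges of $K_{i-1}$ on the path in $T$ from $u$ to $v$. Set $K_i\leftarrow K_{i-1}\setminus R_i$.
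\item Set $\pi_w(g)\leftarrow\theta_i$ for all $w\in V$ and $g\in B_{i-1}(w)\setminus B_i(w)$.
\end{enumerate}
\item Choose $w\notin S_i$ with $\nu_w(T)\geq 2$, and return the tree constructed for $w$ in Lemma~\ref{lem:exchange}(ii).
\end{enumerate}
\end{minipage}}
\end{center}

A label $\pi_w(g)$ is set at most once, in the first state in which $g$ is not blocked at $w$. In particular, both labels of a candidate are defined. We allow edges of $T$ to be candidates. Choosing such an edge merges two parts and has no other effect.

For Theorem~\ref{thm:main}, we start from an ordinary MST and repeat the repair step until the excess is zero. For Theorem~\ref{thm:tradeoff}, we start from the tree described next and stop once the excess is at most $k$.

\vspace{0.5em}
\noindent\textbf{Subdividing edges and relaxing vertices.}
The second starting tree is obtained by modifying the instance. Besides deleting edges, we use two operations.

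To \emph{subdivide} an edge $e=\{u,v\}$ of $G$ is to replace it by a path of two \emph{halves}, $e_u$ at $u$ and $e_v$ at $v$, through a new node that has no degree constraint. The half $e_u$ takes the place of $e$ in the matroid at $u$, and likewise for $e_v$. Each half has cost $c(e)$, and the constant $c(e)$ is subtracted from the objective. Halves are never subdivided or deleted.

To \emph{relax} a vertex $v\in V$ by $t\in\mathbb{N}$ is to replace its matroid by the one with rank function $A\mapsto\min\{|A|,r_v(A)+t\}$. This is the union of $M_v$ with a uniform matroid, and its independent sets are the sets with violation at most $t$. No vertex will be relaxed twice.

We denote the current graph by $G'$ and the set of its edges that are not halves by $D$. The \emph{current LP} is~\eqref{eq:lp} for the modified instance, including the subtracted constants. Let $V(D)$ be the set of endpoints of edges in $D$, and let $D(Y)$ be the set of edges of $D$ with at least one endpoint in $Y\subseteq V$.

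\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Starting tree for Theorem~\ref{thm:tradeoff}}
\begin{enumerate}
\item Set $G'\leftarrow G$, so that $D=E$.
\item While $D\neq\emptyset$, compute an optimal vertex $x$ of the current LP, put $z=1-x$, and apply the first of the following rules that is applicable.
\begin{enumerate}
\item If some $e\in D$ has $x(e)=0$, delete $e$.
\item If some $e\in D$ has $x(e)=1$, subdivide $e$.
\item Choose $Y\subseteq V(D)$ minimizing $z(D(Y))-2|Y|$. Subdivide all edges of $D(Y)$ and relax all vertices of $Y$ by $2$.
\end{enumerate}
\item Compute an integral optimal solution of the current LP. Return the edges of $G$ for which it contains both halves.
\end{enumerate}
\end{minipage}}
\end{center}

An optimal vertex can be computed in polynomial time by the ellipsoid method, since separation over a matroid polytope reduces to submodular function minimization~\cite{GLS}. The function minimized in rule~(c) is also submodular. The following lemma states when the two operations preserve the value of a fractional solution.

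\begin{lemma}\label{lem:subdivide}
Let $x$ be feasible for the current LP, let $z=1-x$, let $A\subseteq D$, and let $Y\subseteq V$ consist of vertices that have not been relaxed. Suppose that
\begin{equation}\label{eq:hall}
z\bigl(\{e\in A\mid e\cap Y\subseteq Z\}\bigr)\leq t|Z|\qquad\forall Z\subseteq Y.
\end{equation}
After subdividing the edges of $A$ and relaxing the vertices of $Y$ by $t$, the LP has a feasible solution with the same objective value as $x$.
\end{lemma}

\begin{proof}
By the max-flow min-cut theorem, condition~\eqref{eq:hall} allows us to distribute each value $z(e)$, for $e\in A$, among the endpoints of $e$ in $Y$ so that no vertex receives more than $t$ in total. Let $\alpha_v(e)\geq 0$ be the amount that $v$ receives from $e$. It is zero if $v\notin Y$ or $e\notin A$. For $e\in A$ and each endpoint $v$ of $e$, put $x'(e_v)=x(e)+\alpha_v(e)$. On all other edges let $x'$ agree with $x$.

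View $x$ as the vector of marginals of a random spanning tree. For each $e=\{u,v\}\in A$, replace $e$ by both halves if it is in the tree. Otherwise add $e_u$ with probability $\alpha_u(e)/z(e)$, and $e_v$ with the remaining probability. The result is a spanning tree of the subdivided graph with the same objective value, and its marginals are $x'$. So $x'$ lies in the new spanning tree polytope and has the required value.

At a vertex of $V\setminus Y$ the incident values have not changed. For $v\in Y$ and any set $U$ of edges at $v$, we have $x'(U)\leq|U|$ and $x'(U)\leq x(U)+t\leq r_v(U)+t$. Hence $x'$ satisfies the relaxed constraint at $v$.
\end{proof}

\section{Analysis of the algorithm}\label{sec:analysis}

We begin with the repair step. Fix its input $T$, write $\kappa=\kappa(T)\geq 1$, and let $x$ be any feasible solution to~\eqref{eq:lp}. The first lemma shows that, as long as the search continues, the blocked edges cannot account for all the weight that $x$ places between the parts.

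\begin{lemma}\label{lem:witness}
If $S_i$ contains every vertex $w$ with $\nu_w(T)\geq 2$, then
\[
x(C_i)-\sum_{v\in V}x(B_i(v))\geq\kappa+1 .
\]
\end{lemma}

\begin{proof}
Every spanning tree has at least $|\mathcal{P}_i|-1$ edges in $C_i$, so $x(C_i)\geq|K_i|$. The set $S_i$ is nonempty because $\kappa\geq 1$. As $K_i$ is a forest,
\[
\sum_{v\in S_i}|K_i\cap\delta(v)|\leq|K_i|+|K_i\cap E[S_i]|\leq|K_i|+|S_i|-1 .
\]
Each $v\in S_i$ has $\nu_v(K_i)=\nu_v(T)\geq 1$, and all of the excess of $T$ is located in $S_i$. Therefore $\sum_{v\in S_i}\nu_v(K_i)=|S_i|+\kappa$. The rank constraints on $x$ now give
\[
\sum_{v\in V}x(B_i(v))\leq\sum_{v\in S_i}r_v(K_i\cap\delta(v))
=\sum_{v\in S_i}\bigl(|K_i\cap\delta(v)|-\nu_v(K_i)\bigr)\leq|K_i|-\kappa-1 .\qedhere
\]
\end{proof}

It follows that a candidate exists whenever step~2(a) asks for one. Its endpoints lie in different parts, so $R_i\neq\emptyset$. Hence the loop ends after some number $m$ of iterations, with $1\leq m\leq n-1$. Moreover,
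\begin{equation}\label{eq:monotone}
0=\theta_0\leq\theta_1\leq\dots\leq\theta_m .
\end{equation}
Indeed, costs and labels are nonnegative. For $i\geq 1$, a candidate of state $i$ either has a label equal to $\theta_i$ or was already a candidate when $\theta_i$ was chosen as the minimum.

Next we show that the labels can be realized by exchanges. Put $b_v=\max\{\nu_v(T),1\}$, and call $A\subseteq E$ \emph{admissible} if $\nu_v(A)\leq b_v$ for all $v\in V$. Subsets of admissible sets are admissible.

\begin{lemma}\label{lem:exchange}
Let $0\leq i\leq m$, let $w\in V$, and let $P$ be the part of $\mathcal{P}_i$ that contains $w$.
\begin{enumerate}
\item[(i)] For each $g\in(C_i\cap\delta(w))\setminus B_i(w)$, there is an admissible spanning tree $T'$ that differs from $T$ only within $E[P]$ and satisfies $\nu_w(T'+g)\leq b_w$ and $c(T'\setminus T)\leq\pi_w(g)$.
\item[(ii)] If $i\geq 1$ and $w\in S_{i-1}\setminus S_i$, there is an admissible spanning tree $T'$ that differs from $T$ only within $E[P]$ and satisfies $\nu_w(T')\leq b_w-1$ and $c(T'\setminus T)\leq\theta_i$.
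\end{enumerate}
All these trees can be constructed in polynomial time.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=0$ take $T'=T$. If $w\notin S_0$, then $\nu_w(T)=0$, so $\nu_w(T+g)\leq 1=b_w$. If $w\in S_0$, then $g\notin\cl_w(T)$, so $\nu_w(T+g)=\nu_w(T)=b_w$.

Let $i\geq 1$. In~(i), if $g\notin B_{i-1}(w)$, then the tree for state $i-1$ still works, since $C_i\subseteq C_{i-1}$ and parts only grow. It remains to prove~(ii), and to prove~(i) for $g\in B_{i-1}(w)\setminus B_i(w)$, where $\pi_w(g)=\theta_i$. In both cases $w\in S_{i-1}$, and $w$ is incident with an edge of $R_i$.

Let $f=\{u,v\}$ be the candidate chosen in iteration $i$. We claim that $f\notin T$. Otherwise $f\in K_{i-1}$ and $R_i=\{f\}$. Then $w$ would be an endpoint of $f$, and $f$ would be blocked at $w$ in state $i-1$, which is impossible for a candidate.

Let $P_u$ and $P_v$ be the parts of $\mathcal{P}_{i-1}$ that contain $u$ and $v$. They are distinct. The part $P$ is the union of all parts of $\mathcal{P}_{i-1}$ met by the path in $T$ from $u$ to $v$, so it contains both. Apply~(i) in state $i-1$ to the edge $f$, once at $u$ and once at $v$, and call the resulting trees $T_u$ and $T_v$. The tree $T_u$ agrees with $T$ outside $E[P_u]$. Hence $T_u\cap E[P_u]$ is a forest with $|P_u|-1$ edges, that is, a spanning tree on $P_u$. The same holds for $T_v$ and $P_v$. Therefore
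\[
\widehat T=\bigl(T\setminus(E[P_u]\cup E[P_v])\bigr)\cup(T_u\cap E[P_u])\cup(T_v\cap E[P_v])
\]
is a spanning tree in which every part of $\mathcal{P}_{i-1}$ is connected, and $\widehat T\cap C_{i-1}=K_{i-1}$.

Put $A=\widehat T+f$. At a vertex of $P_u$, the set $A$ has the same incident edges as $T_u+f$. At a vertex of $P_v$ it has the same incident edges as $T_v+f$, and at any other vertex the same as $T$. So $A$ is admissible. It differs from $T$ only within $E[P]$, and
\[
c(A\setminus T)\leq c(f)+\pi_u(f)+\pi_v(f)=\theta_i .
\]
Contracting the parts of $\mathcal{P}_{i-1}$ turns $T$ and $\widehat T$ into the same tree. Thus the unique cycle of the graph $(V,A)$ contains all of $R_i$. For every $e\in R_i$, the set $A-e$ is therefore an admissible spanning tree that differs from $T$ only within $E[P]$ and meets the cost bound. We have to choose $e$ so that the condition at $w$ holds as well.

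\emph{Case 1: $w\notin S_i$.}
Then $\nu_w(K_i)<\nu_w(K_{i-1})$. By~\eqref{eq:nullity}, some $e\in R_i$ lies in a circuit of $M_w$ contained in $K_{i-1}\subseteq A$. Hence $\nu_w(A-e)=\nu_w(A)-1\leq b_w-1$, which proves~(ii). Adding $g$ raises the violation by at most one, so~(i) follows too.

\emph{Case 2: $w\in S_i$.}
Only~(i) is at issue, and $g\in\cl_w(K_{i-1})\setminus\cl_w(K_i)$. In particular $g\notin K_i$. Since $g\in C_i$ and $A\cap C_i=K_i$, we have $g\notin A$. There is a circuit of $M_w$ in $K_{i-1}+g$ that contains $g$. It is not contained in $K_i+g$, so it contains an edge $e\in R_i$. By~\eqref{eq:nullity},
\[
\nu_w(A-e+g)=\nu_w(A+g)-1\leq\nu_w(A)\leq b_w ,
\]
which proves~(i).

For the running time, we store one tree for each pair $(w,g)$ covered by~(i) when its label is set. Each new tree is built from two stored trees with polynomially many oracle calls.
\end{proof}

The vertex chosen in step~3 belongs to $S_{m-1}\setminus S_m$. So the repair step returns an admissible tree of smaller excess and of cost at most $c(T)+\theta_m$. We bound $\theta_m$ by adding up the inequalities of Lemma~\ref{lem:witness}, using the increments in~\eqref{eq:monotone} as multipliers.

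\begin{lemma}\label{lem:dual}
We have $(\kappa+1)\,\theta_m\leq c^Tx$.
\end{lemma}

\begin{proof}
For $0\leq i<m$ put $\lambda_i=\theta_{i+1}-\theta_i\geq 0$. For $f\in E$ and an endpoint $v$ of $f$, define
\[
y(f)=\sum_{i<m:\;f\in C_i}\lambda_i
\qquad\text{and}\qquad
p_v(f)=\sum_{i<m:\;f\in B_i(v)}\lambda_i .
\]
The sets $C_i$ and $B_i(v)$ shrink as $i$ grows, so both sums telescope. In particular, for $i<m$ we have $p_v(f)\geq\theta_{i+1}$ if $f\in B_i(v)$, and $p_v(f)=\pi_v(f)$ if $f\notin B_i(v)$. We claim that
\begin{equation}\label{eq:dualfeasible}
y(f)\leq c(f)+p_u(f)+p_v(f)\qquad\forall f=\{u,v\}\in E .
\end{equation}
Let $i<m$ be the largest index with $f\in C_i$. It exists because $C_0=E$, and $y(f)=\theta_{i+1}$. If $f$ is blocked at an endpoint in state $i$, then one of $p_u(f)$ and $p_v(f)$ is at least $\theta_{i+1}$. Otherwise $f$ is a candidate in state $i$, and the choice of $\theta_{i+1}$ gives
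\[
\theta_{i+1}\leq c(f)+\pi_u(f)+\pi_v(f)=c(f)+p_u(f)+p_v(f).
\]
This proves~\eqref{eq:dualfeasible}. We multiply~\eqref{eq:dualfeasible} by $x(f)$ and sum over $E$. Lemma~\ref{lem:witness} applies to every state $i<m$, so
\[
c^Tx\geq\sum_{i<m}\lambda_i\Bigl(x(C_i)-\sum_{v\in V}x(B_i(v))\Bigr)\geq(\kappa+1)\sum_{i<m}\lambda_i=(\kappa+1)\,\theta_m .\qedhere
\]
\end{proof}

Each label is a sum of fewer than $2^n$ edge costs, so all numbers have polynomial encoding length. Taking $x$ to be optimal, we obtain the following.

\begin{corollary}\label{cor:repair}
Given a spanning tree $T$ with $\kappa(T)\geq 1$, the repair step returns in polynomial time a spanning tree $T'$ with
\[
\kappa(T')<\kappa(T),\qquad \nu_v(T')\leq\max\{\nu_v(T),1\}\quad\forall v\in V,\qquad c(T')\leq c(T)+\frac{\LP}{\kappa(T)+1}.
\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A minimum spanning tree $T_0$ has cost at most $\LP$. Every vertex has degree at least one in $T_0$, and its violation is at most its degree. Hence
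\[
\kappa(T_0)\leq\sum_{v\in V}\bigl(|T_0\cap\delta(v)|-1\bigr)=n-2 .
\]
Apply Corollary~\ref{cor:repair} until the excess is zero. Each value of the excess occurs at most once, so the final tree has cost at most
\[
\LP+\sum_{j=1}^{n-2}\frac{\LP}{j+1}=H_{n-1}\cdot\LP .\qedhere
\]
\end{proof}

We now turn to the starting tree for Theorem~\ref{thm:tradeoff}. We use two standard facts on matroid polytopes; see~\cite{Schrijver}. First, the sets whose rank constraints are tight at a given point are closed under union and intersection, and the incidence vectors of any maximal chain of tight sets span those of all tight sets. Second, by Edmonds' matroid intersection theorem, the intersection of the base polytope of a matroid with the independent set polytope of another matroid on the same ground set is integral. The second fact justifies the last step of the procedure.

\begin{lemma}\label{lem:integral}
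Suppose that $D=\emptyset$, that no vertex has been relaxed by more than $t$, and that the current LP has a feasible solution of value $\gamma$. Then one can find in polynomial time a spanning tree $T$ of $G$ with $c(T)\leq\gamma$ and $\nu_v(T)\leq t$ for all $v\in V$.
\end{lemma}

\begin{proof}
Each edge of $G'$ is a half, so it has exactly one endpoint with a degree constraint. The direct sum of the current matroids is thus a matroid on the edges of $G'$. Consequently an optimal vertex of the current LP is the incidence vector of a spanning tree $T'$ of $G'$.

This tree contains at least one half of each subdivided edge. If it contains exactly one, the subdividing node is a leaf. Deleting these leaves and suppressing the other subdividing nodes gives a spanning tree $T$ of $G$, which consists of the edges with both halves in $T'$. Its cost equals the objective value of $T'$. At each $v\in V$, the edges of $T$ correspond to a subset of the edges of $T'$, so $\nu_v(T)\leq t$.
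\end{proof}

It remains to show that rule~(c) makes progress. The next lemma refines the sparsity argument of~\cite{Zenklusen} so that the halves drop out of the count.

\begin{lemma}\label{lem:sparse}
Let $x$ be a vertex of the current LP and let $z=1-x$. If $D\neq\emptyset$ and $0<x(e)<1$ for all $e\in D$, then $z(D)\leq 2(|V(D)|-1)$.
\end{lemma}

\begin{proof}
Let $L$ be the set of halves on which $x$ is fractional, so that $D\cup L$ is the set of all fractional edges. For the graphic matroid of $G'$, and for the current matroid at each $v\in V$, choose a maximal chain of tight sets. Take the differences of consecutive sets in each chain and intersect them with $D\cup L$. Call the nonempty sets obtained in this way \emph{layers}.

The vertex $x$ is determined by its integral entries together with one equation for each layer. So the total number of layers over all chains is at least $|D|+|L|$. For each layer $U$, the value $x(U)$ is an integer strictly between $0$ and $|U|$. Hence $x(U)\geq 1$ and $z(U)\geq 1$. We count the layers in three groups.

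The layers of one chain are disjoint. An edge of $D$ occurs in two degree constraints and a half in only one. So the degree constraints contribute at most $2x(D)+x(L)$ layers.

The graphic matroid has at most $z(L)$ layers that are contained in $L$.

From each remaining layer of the graphic matroid, pick an edge of $D$. This edge has positive value, so it is not spanned by the preceding tight set of the chain. The picked edges therefore form a forest on $V(D)$, and there are at most $|V(D)|-1$ of them.

Altogether,
\[
|D|+|L|\leq 2x(D)+x(L)+z(L)+|V(D)|-1 .
\]
Since $x(L)+z(L)=|L|$, this says that $z(D)\leq x(D)+|V(D)|-1$. Finally, $x\in P_{st}(G')$ implies $x(D)\leq|V(D)|-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
We first check that each iteration of the procedure for the starting tree decreases $|D|$, keeps the current LP feasible, and does not increase its value. This is clear for rule~(a). For rule~(b) it follows from Lemma~\ref{lem:subdivide} with $A=\{e\}$ and $Y=\emptyset$.

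In rule~(c), Lemma~\ref{lem:sparse} shows that the minimum is negative. So $Y$ and $D(Y)$ are nonempty. When a vertex is relaxed, all edges of $D$ at that vertex are subdivided. Hence no vertex of $Y\subseteq V(D)$ has been relaxed before. For $Z\subseteq Y$, comparing the minimizer $Y$ with $Y\setminus Z$ gives
\[
z\bigl(D(Y)\setminus D(Y\setminus Z)\bigr)\leq 2|Z| .
\]
This is~\eqref{eq:hall} for $A=D(Y)$ and $t=2$, so Lemma~\ref{lem:subdivide} applies.

After at most $|E|$ iterations $D$ is empty. Lemma~\ref{lem:integral} then gives a spanning tree of cost at most $\LP$ with violation at most two everywhere. By Corollary~\ref{cor:repair}, repair steps preserve this bound on the violation. Thus the excess always equals the number of vertices with violation two, and it is at most $n$. We repair until it is at most $k$. The final cost is at most
\[
\LP+\sum_{j=k+1}^{n}\frac{\LP}{j+1}=(1+H_{n+1}-H_{k+1})\cdot\LP ,
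\]
and $H_{n+1}-H_{k+1}\leq\int_{k+1}^{n+1}s^{-1}\,ds=\ln\frac{n+1}{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Delete all edges outside the support of $x$. The relaxation remains feasible, so Theorem~\ref{thm:main} gives a tree with violation at most one inside the support. The whole support has cost at most $c^Tx/\beta$, which proves the first claim.

If $\beta\geq\frac12$, then $z=1-x$ satisfies $z\leq x$ on the remaining edges. Hence $z(E[Z])\leq x(E[Z])\leq|Z|$ for all $Z\subseteq V$. This is~\eqref{eq:hall} for $A=E$, $Y=V$ and $t=1$. The second claim now follows from Lemmas~\ref{lem:subdivide} and~\ref{lem:integral}.
\end{proof}

\end{document}
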